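\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sel}{\operatorname{Sel}}

\title{On the second Merel invariant of the primes $\frac{a^p+b^p}{a+b}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq 5$ and $N\equiv 1\pmod p$ be primes. By results of Merel and Lecouturier, Mazur's Eisenstein Hecke algebra of level $N$ has rank at least $3$ exactly when the sums of $k\log(k)$ and of $k\log(k)^2$ over $1\le k\le \frac{N-1}{2}$ vanish modulo $p$. Lecouturier evaluated the first sum when $N=\frac{a^p+b^p}{a+b}$. We prove reciprocity laws for the second. For every $p$, under a congruence condition on $(a,b)$, it vanishes if and only if $a+b\zeta_p$ splits in a Heisenberg extension of $\Q(\zeta_p)$ which does not depend on $N$. For $p=5$ and $a\equiv b\pmod 5$ it equals $2\cdot\frac{N-1}{5}$. For $p=5$ and $p=7$ we obtain polynomials all of whose prime values are levels of rank at least $3$.
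\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $p\geq 5$ is a prime and $N$ is a prime congruent to $1$ modulo $p$. Choose a surjective homomorphism $\log:(\Z/N\Z)^\times\to\F_p$ and put
$$M_j=\sum_{k=1}^{\frac{N-1}{2}}k\cdot\log(k)^j\in\F_p .$$
We call $M_j$ the $j$-th Merel invariant. Let $\zeta$ be a primitive $p$-th root of unity, let $F=\Q(\zeta)$, and let $\omega$ be the Teichm\"uller character. The $p$-Sylow subgroup of the class group of a number field $L$ is denoted by $\C_L$.

Two integers are attached to $N$. The first, $g_p$, is the $\Z_p$-rank of the cuspidal Hecke algebra of weight $2$ and level $\Gamma_0(N)$, completed at the Eisenstein maximal ideal above $p$. Mazur showed that $g_p\geq1$ and asked what can be said about it in general \cite[p.~140]{Mazur}. The second, $r_p$, is the $p$-rank of the $\omega^{-1}$-part of $\C_{K_0}$, where $K_0$ is the extension of degree $p$ of $F$ inside $F(\zeta_N)$.

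\begin{thm}[{\cite[Th\'eor\`eme 2]{Merel}, \cite[Theorem 1.2]{Lec2}}]\label{ML}
We have $g_p\geq 2$ if and only if $M_1=0$. We have $g_p\geq3$ if and only if $M_1=M_2=0$.
\end{thm}

Another proof was recently given by Lang, M\"uller and Palvannan \cite{LMP}. The same criteria hold for $r_p$ (\textit{cf.} Proposition~\ref{criterion}). The invariant $M_1$ also enters the study of the class group of $\Q(N^{1/p})$ \cite{CE,Lec1,SS}. Wake and Wang-Erickson \cite{WWE} express $g_p$ by Massey products, and predict that $g_p=d$ for a proportion $(p-1)/p^d$ of the levels. The Massey products are computed in fields ramified at $N$, and the sums $M_j$ have $\frac{N-1}2$ terms. So neither description says how to write down levels of large rank. At the first order, Lecouturier found a closed formula on a family of levels.

\begin{thm}[{\cite[Th\'eor\`eme 5]{Lec1}}]\label{first}
If $N=\frac{a^p+b^p}{a+b}$ with $a,b\in\Z$, then $-8M_1=\log(a+b)$.
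\end{thm}

Our aim is to go to the second order on the same family. Fix $b_0\in\{0,1\}$. Fix also an integer $q\geq1$ prime to $p$, such that the primes of $F$ dividing $q$ generate the class group of $F$ modulo $p$-th powers. One can take $q=1$ if $p$ is regular. Consider the two cyclotomic units, well defined modulo $p$-th powers,
$$\eta=\prod_{j=2}^{p-1}\left(\frac{\zeta^j-\zeta}{1+b_0\zeta^j}\right)^{j^{-2}-j^{-1}},\qquad
\eta'=\prod_{j=2}^{p-1}\left(\frac{\zeta^j-\zeta}{1+b_0\zeta^j}\right)^{j-j^{-1}} ,$$
where the exponents are computed in $\F_p$. Their cup product vanishes over $\Z[\zeta,\frac1{pq}]$, since all its local invariants do. Hence their Kummer characters are the superdiagonal entries of a homomorphism, unramified outside $pq$, from $\Gal(\overline F/F)$ to the group of unipotent upper triangular $3\times3$ matrices over $\F_p$. Choose such a homomorphism and let $\mathcal H/F$ be the extension which it cuts out. This field does not depend on $N$. Its degree over $F$ divides $p^3$, and equals $p^3$ if $b_0=0$.

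\begin{thm}\label{main}
Suppose that $N=\frac{a^p+b^p}{a+b}$ is prime, with $a\equiv1$ and $b\equiv b_0\pmod{p^3q}$. Then $g_p\geq2$, and the following assertions are equivalent.
\begin{itemize}
\item[(i)] $g_p\geq3$.
\item[(ii)] $r_p\geq3$.
\item[(iii)] The prime ideal $(a+b\zeta)$ splits completely in $\mathcal H$.
\end{itemize}
\end{thm}

Thus a triple Massey product of three classes ramified at $N$ is governed, along this family, by a fixed number field. For $p=5$ we obtain an identity, under a much weaker congruence condition.

\begin{thm}\label{five}
Let $p=5$. Suppose that $N=\frac{a^5+b^5}{a+b}$ is prime, with $a\equiv b\pmod5$. Normalize $\log$ by $k^{\frac{N-1}{5}}\equiv(-a/b)^{\log(k)}\pmod N$. Then $M_1=0$ and
$$\sum_{k=1}^{\frac{N-1}{2}}k\cdot\log(k)^2\equiv 2\cdot\frac{N-1}{5}\pmod 5 .$$
Consequently $g_5=2$ if $N\not\equiv1\pmod{25}$, and $g_5\geq3$ if $N\equiv1\pmod{25}$.
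\end{thm}

The primes of this form below $10000$ are $211$, $1871$, $3001$, $4621$ and $9931$. Only $3001=\frac{8^5+3^5}{8+3}$ is congruent to $1$ modulo $25$. It is indeed the only one of them in the list of levels of rank at least $3$ in \cite[Table 1]{WWE}, where it has the largest rank of all, namely $6$. Beyond that table, the theorem gives $g_5\geq3$ for the prime $51001=\frac{11^5-9^5}{2}$.

On suitable subfamilies we can remove the splitting condition for $p=7$, and reach the third order for $p=5$.

\begin{thm}\label{families}
(i) If $w=7^{15}t^7$ with $t\in\Z$, and if $N=1+21w^2+35w^4+7w^6$ is prime, then $g_7\geq3$.

(ii) There is an integer $e$ with the following property. If $a\equiv b\equiv1\pmod{5^e}$ and $N=\frac{a^{25}+b^{25}}{a^5+b^5}$ is prime, then for $p=5$ we have $M_1=M_2=M_3=0$, and $r_5$ takes its largest possible value $4$.
\end{thm}

Bunyakovsky's conjecture asserts that an irreducible polynomial in $\Z[t]$, with positive leading coefficient and no fixed prime divisor, takes infinitely many prime values.

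\begin{cor}\label{cor}
Assume Bunyakovsky's conjecture. Then each of the conditions $g_5=2$, $g_5\geq3$, $g_7\geq3$ and $r_5=4$ holds for infinitely many primes $N$.
\end{cor}

For $p\geq5$, the levels with $g_p\geq3$ that we know of in the literature were found one at a time by computation. Theorems~\ref{main}, \ref{five} and~\ref{families} are unconditional. However, they concern thin sets of primes, and they fall short of the question of Wake and Wang-Erickson. We prove no density statement, we do not show that $g_p$ is unbounded, and we cannot remove the hypothesis from Corollary~\ref{cor}. For $p\geq11$ we do not deduce infinitely many levels with $g_p\geq3$ even from that hypothesis.

Several tools are borrowed. The link between Massey products and class groups of cyclic extensions is found in \cite{Sharifi} and \cite{WWE}. Our triple symbols are those of R\'edei, in the form given by Morishita \cite{Morishita}, and their symmetry is a case of R\'edei reciprocity (\textit{cf.} \cite{Stevenhagen}). The cochain attached to the Steinberg relation is the dilogarithm modulo $p$ of \cite{NW}, which Hirano and Morishita \cite{HM} have related to triple symbols. The construction of unramified extensions by specializing a cover of a curve is classical (\textit{cf.} \cite{GL}).

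Section~2 translates the vanishing of the $M_j$ into a lifting problem in Galois cohomology. In Section~3 the obstruction is expressed by triple symbols of the conjugates of $a+b\zeta$. In Section~4 these symbols are computed from the linear relations between the conjugates, which proves Theorems~\ref{main} and~\ref{families}~(i). Section~5 studies the lifting problem over the projective line when $p=5$, and proves Theorem~\ref{families}~(ii). Section~6 deduces Theorem~\ref{five} from Stickelberger's theorem.

\section{Recollections on minus class groups (and complements)}

Lemma~\ref{bernoulli} and Proposition~\ref{criterion} are essentially known (\textit{cf.} \cite{Schoof} and \cite[\S\S4--5]{Lec1}). We give proofs in the form that we need.

Write $\sigma_s$ for the automorphism of a cyclotomic field which raises roots of unity to the power $s$. Let $G_{Np}$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. We view Dirichlet characters, and $\log$, as Galois characters by means of $\sigma_s$. The group $\C_F$ has no $\omega^{-1}$-part by Herbrand's theorem, since $B_2=\frac16$. By reflection it has no $\omega^2$-part \cite[Theorems 6.17 and 10.9]{Washington}. As $F$ has only one prime above $p$, the Kummer sequence over $\Z[\zeta,\frac1{Np}]$ then shows that
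\begin{equation}\label{inj}
H^2(G_{Np},\F_p(-1))\longrightarrow H^2(\Q_N,\F_p(-1))\quad\text{is injective.}
\end{equation}

For $1\leq n\leq p-1$, let $A_n=\F_p[\epsilon]/(\epsilon^n)$, and let $\psi=\exp(\epsilon\log)$, a character with values in $A_n^\times$. Let $\mathcal O=\Z_p[\mu_p]$. Identify $\mathcal O/p$ with $A_{p-1}$ by sending a primitive $p$-th root of unity to $\exp(\epsilon)$. Then $\psi$ lifts to a character of order $p$ with values in $\mathcal O^\times$, still denoted by $\psi$.

\begin{lem}\label{bernoulli}
In $A_{p-1}$ we have
$$B_{1,\omega\psi^{-1}}=\frac{2}{\psi(2)-4}\cdot\sum_{j=1}^{p-2}M_j\frac{(-\epsilon)^j}{j!}.$$
\end{lem}
\begin{proof}
Put $\chi=\psi^{-1}$. By definition $B_{1,\omega\chi}=\sum_{r=1}^{N-1}\chi(r)\alpha_r$, where $\alpha_r=\frac1p\sum_{k=0}^{p-1}k\,\omega(r+k)$. We have $\alpha_{r+1}-\alpha_r=\omega(r)$. Since $\chi$ is even and nontrivial, $\sum\chi(r)=\sum\chi(r)r=0$. Hence $B_{1,\omega\chi}\equiv\frac12S\pmod p$, where $S=\sum_{r=1}^{N-1}\chi(r)r^2$.

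Let $V$ and $W$ be the sums of $\chi(k)k$ and of $\chi(k)k^2$ over $1\leq k\leq\frac{N-1}2$. Pairing $k$ with $N-k$ gives $S=2W-2NV$. Pairing $2k$ with $N-2k$ gives $S=\chi(2)(8W-4NV)$. Thus $(\psi(2)-4)S=4NV$. It remains to expand $V$ in powers of $\epsilon$, noting that $M_0=\frac{N^2-1}8=0$ in $\F_p$.
\end{proof}

\begin{lem}\label{unramified}
Let $L\supset K_0$ be abelian over $\Q$ and unramified outside $Np\infty$. Let $\Psi:\Gal(L/\Q)\to A_n^\times$ be a character congruent to $\omega^{-1}$ modulo $\epsilon$. Restriction to $L$ identifies the classes of $H^1(G_{Np},A_n(\Psi))$ which are trivial at $p$ with the $\Gal(L/\Q)$-equivariant homomorphisms $\C_L\to A_n(\Psi)$.
\end{lem}
\begin{proof}
The inertia group at $p$ in $\Gal(L/\Q)$ contains an element $\gamma$ such that $\Psi(\gamma)-1$ is a unit. So $A_n(\Psi)$ has no cohomology for $\Gal(L/\Q)$, nor for its decomposition group at $p$. Therefore classes correspond to equivariant homomorphisms $x$ on the subgroup of $G_{Np}$ fixing $L$. A class is trivial at $p$ exactly when $x$ is trivial at the primes above $p$.

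Such an $x$ is always unramified above $N$. Indeed, on the inertia group at $N$ a cocycle factors through the tame pro-$p$ quotient. If $\delta$ generates this quotient, the cocycle satisfies $x(\delta^p)=(\Psi(\delta)-1)^{p-1}x(\delta)=0$, and $p$ divides the ramification index of $N$ in $L$. Finally, an equivariant homomorphism on $\C_L$ kills the primes above $p$, because $\gamma$ fixes them.
\end{proof}

Let $\Sel_n\subset H^1(G_{Np},A_n(\omega^{-1}\psi))$ be the group of classes which are trivial at $p$. A nonzero class of $\Sel_1$ is ramified at $N$, because $\C_F$ has no $\omega^{-1}$-part. Hence $\dim\Sel_1\leq1$.

\begin{prop}\label{criterion}
We have $r_p\leq p-1$. For $1\leq n\leq p-1$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] $M_j=0$ for $1\leq j<n$.
\item[(ii)] $r_p\geq n$.
\item[(iii)] Some class of $\Sel_n$ has nonzero image in $\Sel_1$.
\end{itemize}
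\end{prop}
\begin{proof}
Let $\C$ be the $\omega^{-1}$-part of $\C_{K_0}$. It is killed by the norm of $\Gal(K_0/F)$, so $\psi$ makes it an $\mathcal O$-module. By Lemma~\ref{unramified} we have $\Sel_n=\Hom_{\mathcal O}(\C,A_n)$. The case $n=1$ shows that $\C$ is cyclic. By the theorem of Mazur and Wiles, extended by Solomon to odd characters of order divisible by $p$ \cite{MW,Solomon}, the order of $\C$ is that of $\mathcal O/(B_{1,\omega\psi^{-1}})$. Thus $\C\simeq\mathcal O/(B_{1,\omega\psi^{-1}})$, and the proposition follows from Lemma~\ref{bernoulli}.
\end{proof}

The next lemma allows us to ignore the condition at $p$ in the last two steps of a lifting.

\begin{lem}\label{correction}
Suppose that the real units of $\Z[\zeta]$ are $p$-th powers modulo every prime above $N$. Let $3\leq n\leq p-1$, and let $\Psi:G_{Np}\to A_n^\times$ be a character congruent to $\omega^{-1}\psi$ modulo $\epsilon^2$. Let $x\in H^1(G_{Np},A_n(\Psi))$ be a class whose reduction modulo $\epsilon^{n-2}$ is trivial at $p$. Then there is a class with the same reduction which is trivial at $p$.
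\end{lem}
\begin{proof}
The $\omega^2$-part of $\Z[\zeta]^\times\otimes\F_p$ is spanned by a real unit. Its Kummer character descends to a nonzero class $y_0\in H^1(G_{Np},\F_p(-1))$, which is trivial at $N$. This class is nontrivial at $p$, since it is not ramified at $N$. By \eqref{inj} we have $\log\cup\,y_0=0$. So $y_0$ lifts to a class $y\in H^1(G_{Np},A_2(\Psi))$.

The groups $H^i(\Q_p,\F_p(-1))$ have dimensions $0,1,0$ for $i=0,1,2$. Therefore $y$ generates the $A_2$-module $H^1(\Q_p,A_2(\Psi))$. The restriction of $x$ at $p$ comes from this module through the inclusion $\epsilon^{n-2}:A_2\to A_n$. It suffices to subtract from $x$ a suitable multiple of $\epsilon^{n-2}y$.
\end{proof}

\section{A criterion by triple symbols}

In this section and the next we keep the hypotheses of Theorem~\ref{main}. The indices $i,j,k$ run through $\F_p^\times$. Put
$$u_i=\frac{a+b\zeta^i}{1+b_0\zeta^i},\qquad d_{ij}=\frac{\zeta^j-\zeta^i}{(1+b_0\zeta^i)(1+b_0\zeta^j)}\quad(i\neq j).$$
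The ideals $\p_i=(u_i)$ are the primes above $N$; let $v_i$ be the valuation at $\p_i$. We have $u_i\equiv1\pmod{p^3q}$, and each $d_{ij}$ generates the ideal $(1-\zeta)$. For distinct $i,j,k$ we have
\begin{equation}\label{three}
d_{jk}u_i+d_{ki}u_j+d_{ij}u_k=0,\qquad d_{jk}+d_{ki}+d_{ij}=0 .
\end{equation}

Let $G\subset G_{Np\cdot q}$ be the Galois group of the maximal extension of $F$ unramified outside $Npq$. Identify $\mu_p$ with $\F_p$ by means of $\zeta$. By the choice of $q$,
$$H^1(G,\F_p)=\Z[\zeta,\tfrac1{Npq}]^\times\otimes\F_p,$$
and $H^2(G,\F_p)$ is the $p$-torsion of the Brauer group of $\Z[\zeta,\frac1{Npq}]$. We write $H^1(G,\F_p)$ additively, and use one letter for a number and for its Kummer character. In particular $d_{ij}=d_{ji}$ in this group. Let $U$ be the span of the $u_i$, let $E=\Z[\zeta,\frac1p]^\times\otimes\F_p$, and let $H=U\oplus E$.

\begin{lem}\label{linking}
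(i) The elements of $U$ are trivial at the places dividing $pq$.

(ii) Every $x\in H^1(G,\F_p)$ coincides at $\p_k$ with $v_k(x)u_k$.

(iii) We have $x\cup y=0$ for all $x,y\in H$.
\end{lem}
\begin{proof}
The congruence on $u_i$ gives (i). Let $l_k(x)\in\F_p$ be the $p$-th power residue symbol of $x$ at $\p_k$. By (i) and Hilbert reciprocity, $l_k$ vanishes on $\Z[\zeta,\frac1{pq}]^\times$, and $l_k(u_j)=l_j(u_k)$ for $j\neq k$. By \eqref{three}, $l_k(u_j)$ does not depend on $j\neq k$. So it is a constant, independent of both indices. This constant is zero, because $l_{sk}(u_{sj})=s\cdot l_k(u_j)$ for all $s\in\F_p^\times$. This proves (ii).

The local invariants of $x\cup y$ vanish at the $\p_k$ by (ii). They vanish at the places dividing $q$, where $x$ and $y$ are unramified. The remaining invariant, at $p$, vanishes because the sum of all of them is zero.
\end{proof}

For $x,y\in H$, we call \emph{primitive} of $(x,y)$ a continuous map $f_{x,y}:G\to\F_p$ such that
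$$f_{x,y}(\gamma\delta)=f_{x,y}(\gamma)+f_{x,y}(\delta)+x(\gamma)y(\delta).$$
It exists by Lemma~\ref{linking}~(iii), and is unique up to $H^1(G,\F_p)$. Choose a Frobenius element $\Fr_k$ at $\p_k$ with $u_k(\Fr_k)=0$. By Lemma~\ref{linking}~(ii), all of $H^1(G,\F_p)$ vanishes on $\Fr_k$. So
$$[x,y]_k=f_{x,y}(\Fr_k)$$
does not depend on the primitive. Nor does it depend on $\Fr_k$: the triple $(x,y,f_{x,y})$ is a homomorphism to the Heisenberg group, which has exponent $p$, and it sends $\Fr_k$ to the centre. The symbol is bilinear. It is alternating, because $x^2/2$ is a primitive of $(x,x)$. Transport of structure gives
\begin{equation}\label{galois}
[\sigma_sx,\sigma_sy]_{sk}=s^2\,[x,y]_k .
\end{equation}

We shall also need the behaviour of primitives at the places dividing $pq$. For $\theta=\sum x\wedge y\in\bigwedge^2H$, put $f_\theta=\sum(f_{x,y}-\frac12xy)$. Its coboundary depends only on $\theta$, so $f_\theta$ is well defined up to $H^1(G,\F_p)$. If $\theta\in U\wedge H$, then $f_\theta$ restricts to a character at each $v\mid pq$. In that case we put, for $z\in H$,
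$$\mu(\theta,z)=\sum_{v\mid pq}\inv_v(f_\theta\cup z).$$
This is well defined and bilinear. Indeed, for $h\in H^1(G,\F_p)$ the invariants of $h\cup z$ vanish at the $\p_k$, so their sum over $v\mid pq$ is zero. We normalize the invariants so that, at $\p_k$, the cup product of a uniformizer with the unramified character sending Frobenius to $1$ has invariant $1\in\F_p$.

\begin{lem}\label{reciprocity}
(i) For $x,y,z\in H$, the $2$-cocycle $x\cup f_{y,z}+f_{x,y}\cup z$ has invariant $v_k(x)[y,z]_k-v_k(z)[x,y]_k$ at $\p_k$.

(ii) For $y\in H$ we have $[u_i,y]_k=-[u_k,y]_i$. In particular $[u_k,y]_k=0$.

(iii) For $y\in H$ and $z\in E$ we have $\mu(u_i\wedge y,z)=-[y,z]_i$.
\end{lem}
\begin{proof}
Work on the decomposition group at $\p_k$. Write $u=u_k$, and let $\nu$ be the unramified character with $\nu(\Fr_k)=1$. By Lemma~\ref{linking}~(ii),
$$f_{x,y}\in v_k(x)v_k(y)\,\tfrac{u^2}{2}+[x,y]_k\,\nu+\F_p\,u ,$$
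and likewise for $f_{y,z}$. The cocycles $u\cup u$ and $u\cup\frac{u^2}2+\frac{u^2}2\cup u$ are the coboundaries of $-u^2/2$ and $-u^3/6$. This gives (i).

Now take $x=u_i$. At $v\mid pq$ the cocycle equals $f_{u_i\wedge y}\cup z$. The sum of all its invariants is zero, so
$$\mu(u_i\wedge y,z)+[y,z]_i-\sum_kv_k(z)[u_i,y]_k=0 .$$
For $z\in E$ this is (iii). For $z=u_k$ the first term vanishes, and we get (ii).
\end{proof}

For $n\in\Z$, put $u^{(n)}=\sum_ii^nu_i\in U$. Then $\sigma_su^{(n)}=s^{-n}u^{(n)}$, so $u^{(n)}$ descends to a class of $H^1(G_{Np},\F_p(n+1))$.

\begin{prop}\label{symbol}
We have $M_1=0$. We have $M_2=0$ if and only if $[u^{(-1)},u^{(-2)}]_1=0$.
\end{prop}
\begin{proof}
Put $x=u^{(-1)}$ and $y=u^{(-2)}$. The character $x$ of $G_{Np}$ is ramified exactly at $N$, so we may take $\log=x$. The class $y$ spans $\Sel_1$. The obstruction to lifting $y$ to $A_2(\omega^{-1}\psi)$ is $x\cup y$. It vanishes by \eqref{inj} and Lemma~\ref{linking}.

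Let $y+\epsilon f$ be any lift. On $G$, the cochain $f$ is a primitive of $(x,y)$. The obstruction to lifting further to $A_3(\omega^{-1}\psi)$ is the class of $x\cup f+\frac{x^2}2\cup y$. By Lemma~\ref{reciprocity}~(i), its invariant at $\p_1$ is $[x,y]_1$. By \eqref{inj}, the class $y$ therefore lifts to $A_3(\omega^{-1}\psi)$ if and only if $[x,y]_1=0$. In that case Lemma~\ref{correction} provides a lift in $\Sel_3$.

In all cases $y$ lifts to $\Sel_2$: add to $y+\epsilon f$ a multiple of $\epsilon y_0$, where $y_0$ is the class from the proof of Lemma~\ref{correction}. We conclude by Proposition~\ref{criterion}.
\end{proof}

\section{Computation of the symbols by the Steinberg relation}

If $X$ and $1-X$ belong to $\Z[\zeta,\frac1{Np}]^\times$, put $\St(X)=X\wedge(1-X)\in\bigwedge^2H$.

\begin{lem}\label{steinberg}
(i) If $v_k(X)=1$, then $[X,1-X]_k=0$.

(ii) Suppose that $X_0$ and $1-X_0$ are units of $\Z[\zeta]$, that $X/X_0\equiv1\pmod{p^3q}$, and that $\theta=\St(X)-\St(X_0)$ lies in $U\wedge H$. Then $\mu(\theta,z)=0$ for all $z\in H$.
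\end{lem}
\begin{proof}
Let $x$ and $y$ be the Kummer characters of $X$ and $1-X$. Choose $\xi$ with $\xi^p=X$. For each $n\in\F_p$, choose $\rho_n$ with $\rho_n^p=1-\zeta^n\xi$. These numbers generate an extension of $F$ unramified outside $Np$. Define $t_n:G\to\F_p$ by $\gamma(\rho_n)=\zeta^{t_n(\gamma)}\rho_{n+x(\gamma)}$. Then
$$t_n(\gamma\delta)=t_n(\delta)+t_{n+x(\delta)}(\gamma),\qquad\sum_nt_n=y .$$
It follows that $\ell_X=-\sum_nn\,t_n$ is a primitive of $(y,x)$. Other choices of $\xi$ and of the $\rho_n$ change $\ell_X$ by a linear combination of $x$ and $y$.

(i) The element $\Fr_k$ fixes $F_{\p_k}(\xi)$. The numbers $1-\zeta^n\xi$ are principal units of this field, whose residue characteristic is $N$. So the field contains the $\rho_n$, and $\ell_X(\Fr_k)=0$.

(ii) Fix $v\mid pq$, and make choices $\xi_0$, $\rho_{0,n}$ for $X_0$. Write $X/X_0=w^p$ with $w\in F_v$ and $w\equiv1\pmod{p^2q}$. Take $\xi=w\xi_0$. The numbers $1-\zeta^n\xi_0$ are units, so
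$$R_n=\frac{1-\zeta^n\xi}{1-\zeta^n\xi_0}\equiv1\pmod{p^2q}.$$
The binomial series for $R_n^{1/p}$ converges at $v$. The decomposition group permutes these roots as it permutes the $R_n$. With $\rho_n=R_n^{1/p}\rho_{0,n}$, we therefore get $\ell_X=\ell_{X_0}$ on the decomposition group. The characters $x$ and $y$ also agree there with those of $X_0$ and $1-X_0$.

For arbitrary global choices, it follows that $f_\theta$ restricts at each $v\mid pq$ to a linear combination of the characters of $X_0$ and $1-X_0$. Their cup products with $z$ vanish by Lemma~\ref{linking}~(iii).
\end{proof}

We say that $x=\sum x_iu_i\in U$ has degree zero if $\sum x_i=0$. Put $x(k)=\sum_{i\neq k}x_id_{ik}\in E$. The next proposition is the main step: it replaces classes ramified at $N$ by fixed ones.

\begin{prop}\label{law}
If $x,y,z\in U$ have degree zero, then
$$\sum_kz_k[x,y]_k=\sum_k\Big(z_k\,[x(k),y(k)]_k+x_k\,[y(k),z(k)]_k+y_k\,[z(k),x(k)]_k\Big).$$
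\end{prop}
\begin{proof}
For $i\neq j$, define a linear form $h_{ij}$ on $E$ by
$$h_{ij}(e)=[u_j-d_{ij},e]_i+[d_{ij},e]_j .$$
By Lemma~\ref{reciprocity}~(ii) we have $h_{ji}=-h_{ij}$.

Fix distinct $i,j,k$, and let
$$X=-\frac{d_{ij}u_k}{d_{jk}u_i},\qquad X_0=-\frac{d_{ij}}{d_{jk}} .$$
In $H$, put $w_i=u_i+d_{jk}$, $w_j=u_j+d_{ki}$ and $w_k=u_k+d_{ij}$. By \eqref{three}, the classes of $X$ and $1-X$ are $w_k-w_i$ and $w_j-w_i$. Hence
$$-\St(X)=(w_i-w_k)\wedge(w_j-w_k)=w_i\wedge w_j+w_j\wedge w_k+w_k\wedge w_i .$$
The same formula holds for $X_0$ when the $u$'s are omitted. Summing over the cyclic permutations of $(i,j,k)$, we get
$$\St(X_0)-\St(X)=\sum_{\mathrm{cyc}}u_i\wedge(u_j+d_{ki}-d_{ij}).$$
Lemmas~\ref{steinberg}~(ii) and~\ref{reciprocity}~(iii) now give $\sum_{\mathrm{cyc}}[u_j+d_{ki}-d_{ij},e]_i=0$ for all $e\in E$. This says that
\begin{equation}\label{cocycle}
h_{ij}+h_{jk}+h_{ki}=0 .
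\end{equation}

Next put $\tilde u_i=u_i-d_{ik}$, $\tilde u_j=u_j-d_{jk}$ and $e=d_{ik}+d_{jk}-d_{ij}$. Then $w_i-w_k=\tilde u_i+e-u_k$ and $w_j-w_k=\tilde u_j+e-u_k$. Since $[u_k,\cdot]_k=0$, Lemma~\ref{steinberg}~(i) reads $[\tilde u_i+e,\tilde u_j+e]_k=0$. Subtracting this from $[u_i,u_j]_k=[\tilde u_i+d_{ik},\tilde u_j+d_{jk}]_k$, we find
$$[u_i,u_j]_k=[\tilde u_i,d_{ij}-d_{ik}]_k-[\tilde u_j,d_{ij}-d_{jk}]_k+[d_{ik},d_{jk}]_k .$$
By the definition of the forms $h$,
\begin{align*}
[\tilde u_i,d_{ij}-d_{ik}]_k&=h_{ki}(d_{ij}-d_{ik})+[d_{ji},d_{ki}]_i,\\
-[\tilde u_j,d_{ij}-d_{jk}]_k&=h_{jk}(d_{ij}-d_{jk})+[d_{kj},d_{ij}]_j .
\end{align*}
Put $m_{ij}=h_{ij}(d_{ij})=-m_{ji}$ and $m_{ii}=0$. Using \eqref{cocycle} we obtain
\begin{equation}\label{triple}
[u_i,u_j]_k+m_{ij}+m_{jk}+m_{ki}=[d_{ik},d_{jk}]_k+[d_{ji},d_{ki}]_i+[d_{kj},d_{ij}]_j .
\end{equation}

Multiply \eqref{triple} by $x_iy_jz_k$ and sum over distinct $i,j,k$. The right side gives the right side of the proposition. The left side of \eqref{triple} vanishes when two indices coincide, so there we may sum over all triples. The terms in $m$ then disappear, because $x$, $y$ and $z$ have degree zero.
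\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $x=u^{(-1)}$, $y=u^{(-2)}$ and $z=u^{(1)}$. They have degree zero, since $p\geq5$. We have $u^{(n)}=k^n\sigma_ku^{(n)}$ and $u^{(n)}(k)=k^n\sigma_k\big(u^{(n)}(1)\big)$. By \eqref{galois}, the summands on both sides of Proposition~\ref{law} are independent of $k$. Taking $k=1$ gives
$$[x,y]_1=[x(1),y(1)]_1+[y(1),z(1)]_1+[z(1),x(1)]_1=[y(1)-x(1),z(1)-x(1)]_1 .$$
Now $y(1)-x(1)=\eta$ and $z(1)-x(1)=\eta'$. The prime $\p_1$ is unramified in $\mathcal H$, and it splits in $F(\eta^{1/p},\eta'^{1/p})$ by Lemma~\ref{linking}. So it splits completely in $\mathcal H$ exactly when $[\eta,\eta']_1=0$. The theorem follows from Proposition~\ref{symbol}, Proposition~\ref{criterion} and Theorem~\ref{ML}.
\end{proof}

Let us check that $[\mathcal H:F]=p^3$ when $b_0=0$. The $\omega$- and $\omega^2$-components of $1-\zeta^n$ in $E$ are $n$ and $n^2$ times those of $1-\zeta$. The latter are nonzero, the second because $p\nmid B_2$ \cite[Theorem 8.16]{Washington}. Summing over $n=j-1$, we find that $\eta$ and $\eta'$ have coordinates $(1,-3)$ and $(1,-2)$ in these two components. So they are independent, and the homomorphism defining $\mathcal H$ is surjective.

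\begin{proof}[Proof of Theorem~\ref{families}~(i)]
Apply Theorem~\ref{main} with $p=7$, $q=1$, $b_0=1$ and $(a,b)=(1+w,1-w)$. Put $\tau=\frac{1-\zeta}{1+\zeta}$, so that $u_1=1+w\tau$. Let $E_0\subset E$ be the span of the real units. It has dimension $2$. The $d_{1j}$ are purely imaginary and generate the same ideal, so $\eta,\eta'\in E_0$.

The class of $7\tau=\tau^7\cdot(7/\tau^6)$ also lies in $E_0$. It is nonzero: its coordinates in the basis $1-\zeta$, $1-\zeta^2$, $1-\zeta^3$ of $E/\langle\zeta\rangle$ are $(4,1,2)$. Therefore $\eta\wedge\eta'=(7\tau)\wedge e$ for some $e\in E_0$.

Let $F'=F(\theta)$, where $\theta^7=7^{15}\tau$. Choose a primitive of $(7\tau,e)$ which is unramified outside $7$. Over $F'$ it becomes a character of order dividing $7$. The element $1+t\theta$ has norm $u_1$, so it generates a prime of degree one above $\p_1$. It is congruent to $1$ modulo $49$, so it is a $7$-th power at every place above $7$. By Artin reciprocity, the character vanishes on this prime. Hence $[\eta,\eta']_1=[7\tau,e]_1=0$.
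\end{proof}

\section{Study of the case $p=5$}

From now on $p=5$. We regard
$$u_i=\frac{a+b\zeta^i}{1+\zeta^i}=\frac{a+b}2+\frac{a-b}2\,\tau_i,\qquad\tau_i=\frac{1-\zeta^i}{1+\zeta^i},$$
as linear forms on the projective line with coordinates $(a:b)$. Let $Z\subset\PP^1_{\Z[1/5]}$ be the zero locus of $u_1u_2u_3u_4$, and let $Y$ be its complement. Then $Z\simeq\operatorname{Spec}\Z[\zeta,\frac15]$. Let $\Pi$ be the \'etale fundamental group of $Y$, based at a geometric point above $P_0=(1:1)$.

The involution $\iota:(a:b)\mapsto(b:a)$ fixes $P_0$, so it acts on $\Pi$. It exchanges $u_i$ and $u_{-i}$, and induces complex conjugation on $Z$.

Since $5$ is regular, $H^2(\Z[\frac15],\F_5(-1))=0$. The projective bundle formula then gives $H^2(\PP^1_{\Z[1/5]},\F_5(-1))=0$. By the Gysin sequence, the residue along $Z$ is an injection
\begin{equation}\label{residue}
H^2(\Pi,\F_5(-1))\subset H^2(Y,\F_5(-1))\hookrightarrow H^1(Z,\F_5(-2))=E\otimes\F_5(-3),
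\end{equation}
where again $E=\Z[\zeta,\frac15]^\times\otimes\F_5$.

Consider the rational functions
$$R=u_1u_2^{-2}u_3^{2}u_4^{-1},\qquad R'=u_1u_2^{-1}u_3^{-1}u_4 .$$
Their exponents are $i^{-1}$ and $i^{-2}$ modulo $5$. So the Kummer class of $R$ descends to a homomorphism $\alpha:\Pi\to\F_5$, and that of $R'$ descends to the class of a cocycle $c_0:\Pi\to\F_5(-1)$. We have $\iota^*\alpha=-\alpha$. The class of $c_0$ is fixed by $\iota$, so after averaging we may assume $\iota^*c_0=c_0$.

Let $\kappa$ be the additive character of conductor $25$ which restricts over $F$ to the Kummer character of $\zeta$. Thus $\kappa(\sigma_s)=\frac{s-1}5$ for $s\equiv1\pmod5$. We view $\kappa$ as a character of $\Pi$.

\begin{prop}\label{geometric}
There exist $\beta\in\F_5$ and cochains $c_1,c_2$ on $\Pi$, with $\iota^*c_1=-c_1$, such that $c_0+\epsilon c_1+\epsilon^2c_2$ is a cocycle with values in $A_3(\Psi)$, where
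$$\Psi=\omega^{-1}\exp(\epsilon\alpha+\beta\epsilon^2\kappa).$$
\end{prop}
\begin{proof}
The cocycle condition amounts to
\begin{equation}\label{equations}
dc_1=-\alpha\cup c_0,\qquad dc_2=-o-\beta\,\kappa\cup c_0,\qquad\text{where }o=\alpha\cup c_1+\tfrac{\alpha^2}2\cup c_0 .
\end{equation}

The residue of $\alpha\cup c_0$ is a tame symbol. Up to sign, it is the class of the value of $R'/R=u_2u_3^{-3}u_4^2$ at the point $u_1=0$. At this point $u_j$ is proportional to $1-\tau_j/\tau_1$. Take $\zeta=e^{2\pi\sqrt{-1}/5}$ and $\varphi=\frac{1+\sqrt5}2$. Then $\tau_4=-\tau_1$, $\tau_3=-\tau_2$ and
$$\frac{\tau_2}{\tau_1}=\frac{\tan(2\pi/5)}{\tan(\pi/5)}=2+\sqrt5 .$$
So $(u_2:u_3:u_4)=(-2\varphi:2\varphi^2:2)$, and the value of $R'/R$ is $-\varphi^{-5}$. This is a fifth power. By \eqref{residue}, the first equation of \eqref{equations} has a solution $c_1$. Replace it by $\frac12(c_1-\iota^*c_1)$.

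The $2$-cocycle $o$ is then fixed by $\iota$. So its residue lies in the part of $E\otimes\F_5(-3)$ fixed by complex conjugation. This is the line spanned by $\zeta$, because $\zeta$ spans the minus part of $E$. The residue of $\kappa\cup c_0$ spans the same line. By \eqref{residue}, the second equation has a solution $c_2$ for a suitable $\beta$.
\end{proof}

Let $(a,b)$ be as in Theorem~\ref{five}. The point $(a:b)\in Y(\Z[\frac1{5N}])$ defines a homomorphism $G_{5N}\to\Pi$, up to conjugation. We specialize cochains along it.

\begin{lem}\label{special}
The specialization of $\alpha$ is the character $\log$ of Theorem~\ref{five}. The specialization of $c_0$ is a nonzero class, trivial at $5$. The real units of $\Z[\zeta]$ are fifth powers modulo every prime above $N$.
\end{lem}
\begin{proof}
We have $u_i=\frac{a+b}2(1+w\tau_i)$, where $\frac{a+b}{2}\in\Z_5^\times$ and $w=\frac{a-b}{a+b}\in5\Z_5$. Since $1+w\tau_i\equiv1\pmod{(1-\zeta)^5}$, its Kummer character is unramified at $5$. As $R$ has degree zero, the specialization of $\alpha$ is unramified outside $N$. So it is a multiple of $\log$.

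To determine the multiple, let $\gamma$ be in the inertia group at $\p_1=(u_1)$, with $\gamma(\zeta_N)=\zeta_N^s$. Then $\gamma(\zeta_N-1)/(\zeta_N-1)$ reduces to $s$. As $R(a,b)$ is a uniformizer at $\p_1$, it follows that $\zeta^{\alpha(\gamma)}\equiv s^{\frac{N-1}5}\pmod{\p_1}$. Since $\zeta\equiv-a/b\pmod{\p_1}$, we get $\alpha=\log$.

The number $R'(a,b)=\frac{1-w^2\tau_1^2}{1-w^2\tau_2^2}$ is a uniformizer at $\p_1$, and is congruent to $1$ modulo $25$. This gives the second assertion.

For the third, by Hilbert reciprocity it suffices to show that the symbol $(\varphi,u_i)$ is trivial at $5$. The symbol $(\varphi,1+w\tau_i)$ is trivial, because $\varphi$ is a unit and $1+w\tau_i$ defines an unramified extension. The symbol $(\varphi,\frac{a+b}2)$ is trivial, because complex conjugation fixes both arguments and inverts the value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}~(ii)]
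Let $Y'$ and $Z'$ be the inverse images of $Y$ and $Z$ under $(a:b)\mapsto(a^5:b^5)$, and let $\Pi'$ be the fundamental group of $Y'$ at $P_0$. Then $Z'\simeq\operatorname{Spec}\Z[\zeta_{25},\frac15]$, and the residue along $Z'$ is injective as in \eqref{residue}. Since $\zeta$ is a fifth power on $Z'$, the class $\kappa\cup c_0$ vanishes on $\Pi'$. By \eqref{equations}, so does the class of $o$. Hence there is a cocycle
$$x=c_0+\epsilon c_1+\epsilon^2c_2'\ :\ \Pi'\longrightarrow A_3(\omega^{-1}\exp(\epsilon\alpha)).$$

We can arrange that $x$ specializes to zero at $P_0$. Indeed $R'(P_0)=1$, so we may assume from the start that $c_0$ vanishes at $P_0$, by subtracting a coboundary. The cochains $\alpha$ and $c_1$ vanish at $P_0$, because $\iota$ changes their sign. So $c_2'$ specializes at $P_0$ to a cocycle over $\Z[\frac15]$, and we subtract the inverse image of this cocycle from $c_2'$.

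By Krasner's lemma, the fibres of a finite \'etale cover of $Y'$ are locally constant on $Y'(\Q_5)$. So there is an $e\geq2$ such that the specialization of $x$ at $(a:b)$ is trivial at $5$ whenever $a\equiv b\equiv1\pmod{5^e}$. Suppose that $(a,b)$ satisfies this congruence and that $N$ is prime.

Let $o'\in H^2(\Pi',\F_5(-1))$ be the obstruction to lifting $x$ to $A_4(\omega^{-1}\exp(\epsilon\alpha))$. Its residue is a character $\chi$ of order dividing $5$ of the absolute Galois group of $\Q(\zeta_{25})$, unramified outside $5$. The section $(a:b)$ meets $Z'$ only at the prime generated by $\xi=\frac{a+b\zeta_{25}}{1+\zeta_{25}}$, and does so transversally. Therefore the residue at $N$ of the specialization of $o'$ is the value of $\chi$ at this prime. This value is zero by Artin reciprocity, because $\xi\equiv1\pmod{25}$ is a fifth power at $5$.

By \eqref{inj}, the specialization of $x$ lifts to $A_4$. Lemma~\ref{special}, applied to $(a^5,b^5)$, and Lemma~\ref{correction} give a class in $\Sel_4$ with nonzero image in $\Sel_1$. We conclude by Proposition~\ref{criterion}.
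\end{proof}

\section{Proof by Stickelberger's theorem}

It remains to prove Theorem~\ref{five} and Corollary~\ref{cor}.

\begin{proof}[Proof of Theorem~\ref{five}]
Specialize the cocycle of Proposition~\ref{geometric} at $(a:b)$. By Lemma~\ref{special}, the character $\Psi$ becomes
$$\Psi=\omega^{-1}\psi+\beta\epsilon^2\omega^{-1}\kappa ,$$
a character of $\Gal(L/\Q)$ with $L=\Q(\zeta_{25N})$. By Lemmas~\ref{special} and~\ref{correction}, there is a class in $H^1(G_{5N},A_3(\Psi))$ which is trivial at $5$ and nonzero modulo $\epsilon$. Lemma~\ref{unramified} turns it into an equivariant surjection $\C_L\to A_3(\Psi)$.

For odd $m$, put
$$\vartheta_m=(2-\sigma_2)\sum_{\substack{0<s<m\\ (s,m)=1}}\Big(\frac sm-\frac12\Big)\sigma_s^{-1}\ \in\ \Z_5[\Gal(\Q(\zeta_m)/\Q)].$$
By Stickelberger's theorem, $\vartheta_{25N}$ annihilates $\C_L$ \cite[Theorem 6.10]{Washington}. Hence $\Psi(\vartheta_{25N})=0$ in $A_3$. Here functions on the group are extended linearly to the group ring.

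By the distribution relations, $\vartheta_{25N}$ projects to $\vartheta_{5N}$ and to $(1-\sigma_N^{-1})\vartheta_{25}$, while $\vartheta_{25}$ projects to $\vartheta_5$. For any group element $\gamma$, the function $\omega^{-1}\kappa$ takes the value $\kappa(\sigma_N)\omega^{-1}(\gamma)$ on $(1-\sigma_N^{-1})\gamma$. We obtain
$$0=\big(2-\omega^{-1}\psi(2)\big)B_{1,\omega\psi^{-1}}+\beta\epsilon^2\,\frac{N-1}5\,\big(2-\omega^{-1}(2)\big)B_{1,\omega}.$$
The two factors in parentheses are units of $A_3$, and they are congruent modulo $\epsilon$. So
$$B_{1,\omega\psi^{-1}}=-\beta B_{1,\omega}\,\frac{N-1}5\,\epsilon^2\quad\text{in }A_3 .$$
Comparing with Lemma~\ref{bernoulli}, we get $M_1=0$ and $M_2=C\cdot\frac{N-1}5$, where $C=3\beta B_{1,\omega}\in\F_5$. This constant does not depend on $(a,b)$.

To find $C$, take $(a,b)=(3,-2)$ and $N=211$. Here $2^{42}\equiv107\equiv-a/b\pmod{211}$, so $\log(2)=1$. Let $T_j$ be the sum of the integers $1\leq k\leq105$ with $\log(k)=j$. A direct computation gives
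$$(T_0,T_1,T_2,T_3,T_4)=(967,\,1230,\,1095,\,1267,\,1006).$$
Thus $M_2=\sum j^2T_j\equiv4\pmod5$. Since $\frac{N-1}5=42\equiv2\pmod5$, we have $C=2$. The assertions about $g_5$ follow from Theorem~\ref{ML}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use four polynomials in $t$. In Theorem~\ref{five}, take $(a,b)=(3+25t,-2+25t)$, for which $N\equiv11\pmod{25}$, and $(a,b)=(1+25t,1)$, for which $N\equiv1\pmod{25}$. The third polynomial is that of Theorem~\ref{families}~(i). In Theorem~\ref{families}~(ii), take $(a,b)=(1+5^et,1)$.

These polynomials are norms of linear polynomials from $F$, $F$, $F'$ and $\Q(\zeta_{25})$ respectively. In each case the root of the linear polynomial generates the field, which is totally complex. So the four polynomials are irreducible over $\Q$ and have positive leading coefficients. The last three take the value $1$ at $t=0$. The first takes the value $211$ there, and it has degree $4$ modulo $211$. So none of them has a fixed prime divisor.
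\end{proof}

\end{document}
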